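\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd,enumerate}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newenvironment{roenumerate}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}

\newcommand{\ct}{\mathscr{T}}
\newcommand{\cu}{\mathscr{U}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\cx}{\mathscr{X}}
\newcommand{\car}{\mathscr{R}}
\newcommand{\la}{\longrightarrow}
\newcommand{\aisle}{\overline{\langle S\rangle}^{(-\infty,0]}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hocolim}{Hocolim}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{A short proof that sets of objects generate $t$--structures}
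\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neeman proved that, in a well generated triangulated category, the
cocomplete pre-aisle generated by any set of objects is the aisle of a
$t$--structure. We give a short, direct proof.

Neeman's argument builds a functor with values in large abelian groups,
shows that its values are small, and applies Brown representability.
Ours replaces these steps by a comparison of two countable towers and the
splitting of one idempotent. It also leads to a formula for the truncation.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

This note is about the main theorem of Neeman~\cite{Neeman21}, and we begin
by recalling what it says.

Let $\ct$ be a triangulated category with coproducts. A
\emph{cocomplete pre-aisle} is a full subcategory of $\ct$ closed under the
suspension $\Sigma$, extensions, coproducts and direct summands. Write
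$\aisle$ for the smallest one containing a given set of objects $S$. The
aisle $\ct^{\leq0}$ of a $t$--structure is always a cocomplete pre-aisle.
The result we reprove, \cite[Theorem~2.3]{Neeman21}, is a partial converse.

\medskip

\noindent
{\bf Theorem~\ref{Tmain}} (Neeman){\bf.}\ \
\emph{For every set $S$ of objects in a well generated triangulated category
$\ct$, the subcategory $\aisle$ is the aisle $\ct^{\leq0}$ of a
$t$--structure on $\ct$.}

\medskip

Alonso, Jerem\'{\i}as and Souto~\cite{AJS03} had proved such a statement in
the presence of a good model, by a small object argument. They also gave an
easy, model-free proof when the objects of $S$ are compact, see
\cite[Theorem~A.1]{AJS03}. Starting with $t=t_0$, one forms a tower
$t_0\la t_1\la\cdots$ by repeatedly coning off all maps from the objects
$\Sigma^is$, with $i\geq0$ and $s\in S$. By compactness any map
$\Sigma^is\la\Hocolim t_n$ factors through some $t_n$, so it vanishes.

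Without compactness this last step fails, and without a model there is no
evident way to continue the tower transfinitely. Neeman's proof, the only
one we know in full generality, takes another road. It defines $H(x,t)$ as
the class of diagrams $x\la u\la t$ with $u\in\aisle$, modulo an equivalence
relation. It shows that $H(x,t)$ is an abelian group, that $H(-,t)$ is
homological and respects products, and that $H(x,t)$ is a set. Brown
representability then provides a representing object. This object is shown
to yield a right adjoint to the inclusion of $\aisle$, and a theorem of
Keller and Vossieck~\cite{KV88} gives the $t$--structure.

Our proof returns to the countable tower. Put $\cu=\aisle$, and at each stage
cone off all maps from the $\alpha$--compact objects of $\cu$, for a suitable
cardinal $\alpha$. The idea is not to study arbitrary maps from $u\in\cu$ to
$\Hocolim t_n$, but only the composites $u\la t\la\Hocolim t_n$. For these we
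\emph{build the tower on $u$ as well}. The map $u\la t$ extends to a map of
towers, and the tower on $u$ consists of phantom maps, so its homotopy colimit
is zero. Hence the composite vanishes. A formal argument with an idempotent
then cuts $t^{\geq1}$ out of $\Hocolim t_n$.

Thus the functor $H$, the problem of its size, the appeals to Brown
representability and to Keller--Vossieck, and the transfinite induction of
\cite[Construction~2.1]{Neeman21} all disappear. We quote only elementary
facts about triangles (Reminder~\ref{Rbasic}) and the standard properties of
$\alpha$--compact objects (Reminder~\ref{Ralpha}), which \cite{Neeman21} uses
too.

Several ingredients are due to others, although we prove each in full.
Lemma~\ref{Lfactor} is a weak form of \cite[Lemma~2.2]{Neeman21}, proved by
the same method; it is the one step we retain from that article.
Proposition~\ref{Pcriterion} is a form of the criterion of
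Neeman~\cite[Proposition~1.4]{Neeman10} and of Saor\'{\i}n and
\v{S}\v{t}ov\'{\i}\v{c}ek~\cite[Proposition~3.11]{SS11} for passing from
precovers to adjoints. The invertibility of $1-\text{shift}$ on a tower of
phantoms comes from Christensen~\cite[Proposition~4.4]{Christensen98} and
Modoi~\cite[Lemma~2.2 and Proposition~2.3]{Modoi10}. The plan of first finding
a weakly universal object appears in the proofs of Brown representability in
\cite{Neeman09,Modoi10}. What we believe to be new is the comparison of the
towers on $u$ and on $t$, which makes these ingredients sufficient.

After the proof is complete we add one further result,
Proposition~\ref{Pformula}: for every $t\in\ct$ the truncation $t^{\geq1}$ is
the whole of $\Hocolim t_n$, just as in the compact case. This complements
\cite[Proposition~2.5]{Neeman21}, which presents the objects of the aisle as
countable homotopy colimits.

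\section{$t$--structures via approximation}

In this section $\ct$ is any triangulated category with coproducts, and
$\cu\subset\ct$ is any cocomplete pre-aisle. Subcategories are closed under
isomorphism, triangles are distinguished, and the \emph{fiber} of a morphism
$g$ is $\Sigma^{-1}\Cone(g)$.

\begin{reminder}\label{Rbasic}
We use the following standard facts.
\begin{roenumerate}
\item
Coproducts of triangles are triangles, and idempotents in $\ct$ split. See
\cite[Section~1.2 and Proposition~1.6.8]{Neeman01}.
\item
A commutative square, together with triangles on its four sides, extends to a
commutative $3\times3$ diagram whose rows and columns are triangles. See
\cite[Proposition~1.1.11]{BBD82}.
\item
Given a sequence $t_0\la t_1\la\cdots$, let $\sigma$ be the endomorphism of
$\coprod t_n$ which sends the summand $t_n$ to the summand $t_{n+1}$ by the
given map. The homotopy colimit is defined by a triangle
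\[
\coprod t_n\xrightarrow{\ 1-\sigma\ }\coprod t_n
\xrightarrow{\ \pi\ }\Hocolim t_n\ .
\]
The \emph{canonical map} $t_0\la\Hocolim t_n$ is the restriction of $\pi$ to
$t_0$. For a sequence of identity maps $t\la t\la\cdots$ the triangle splits,
and we may take for $\pi$ the codiagonal $\nabla:\coprod t\la t$. See
\cite[Section~1.6]{Neeman01}.
\end{roenumerate}
\end{reminder}

\begin{defin}
Let $\cx$ be a class of objects of $\ct$. A morphism $g:t\la t'$ \emph{kills}
$\cx$ if $gf=0$ for every $f:x\la t$ with $x\in\cx$.
\end{defin}

\begin{observation}\label{Ocomp}
If $g$ and $h$ are composable and have fibers in $\cu$, then so does $hg$.
Indeed, by the octahedral axiom the fiber of $hg$ is an extension of the
other two.
\end{observation}

The same holds for countable composites.

\begin{lemma}\label{Lfiber}
If each map in the sequence $t=t_0\la t_1\la\cdots$ has its fiber in $\cu$,
then so does the canonical map $t\la\Hocolim t_n$.
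\end{lemma}

\begin{proof}
By Observation~\ref{Ocomp} the cone $y_n$ of the composite $t\la t_n$ lies in
$\Sigma\cu$. These composites give the top left square below, which we complete
by Reminder~\ref{Rbasic} to a diagram whose rows and columns are triangles:
\[
\begin{CD}
\coprod t @>{1-\sigma}>> \coprod t @>{\nabla}>> t\\
@VVV @VVV @VV{a}V\\
\coprod t_n @>{1-\sigma}>> \coprod t_n @>{\pi}>> \Hocolim t_n\\
@VVV @VVV @VVV\\
\coprod y_n @>>> \coprod y_n @>>> y
\end{CD}
\]
Restricting the top right square to the summand with $n=0$ shows that $a$ is
the canonical map. By the bottom row its cone $y$ is an extension of
$\Sigma\coprod y_n$ by $\coprod y_n$. Both lie in $\Sigma\cu$, hence so does
$y$.
\end{proof}

\begin{prop}\label{Pcriterion}
Suppose every $t\in\ct$ admits a morphism $t\la v$ which kills $\cu$ and has
its fiber in $\cu$. Then $\cu$ is the aisle of a $t$--structure.
\end{prop}

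\begin{proof}
Given $t$, choose such a morphism $a:t\la v$, and then such a morphism
$b:v\la v'$. The fiber of $ba$ lies in $\cu$, so $a$ vanishes on it. Hence
$a=rba$ for some $r:v'\la v$. The endomorphism $e=rb$ of $v$ kills $\cu$,
because $b$ does. Since $(1-e)a=0$, the map $1-e$ factors through
$\Cone(a)\in\Sigma\cu\subset\cu$. Therefore $e(1-e)=0$.

So $e$ is idempotent, and we may write $v=z\oplus z'$ with $e$ the projector
onto $z$. As $e$ kills $\cu$ we have $\Hom(\cu,z)=0$. As $a=ea$, the components
of $a$ are some $a':t\la z$ and $0:t\la z'$, whence
$\Cone(a)\cong\Cone(a')\oplus z'$. The fiber $w$ of $a'$ is thus a direct
summand of the fiber of $a$. We have found a triangle
\[
w\la t\la z\qquad\text{with }w\in\cu\text{ and }\Hom(\cu,z)=0.
\]
Put $\ct^{\leq0}=\cu$ and $\ct^{\geq1}=\{z\mid\Hom(\cu,z)=0\}$. The remaining
axioms of a $t$--structure are immediate from $\Sigma\cu\subset\cu$.
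\end{proof}

\section{Main theorem}

\begin{reminder}\label{Ralpha}
Let $\ct$ be well generated and let $S$ be a set of objects. For a large enough
regular cardinal $\alpha$, the subcategory $\ct^\alpha$ of $\alpha$--compact
objects has the following properties. See
\cite[Chapters~3, 4 and Proposition~8.4.2]{Neeman01}, or
Krause~\cite{Krause01}.
\begin{roenumerate}
\item
$\ct^\alpha$ is an essentially small triangulated subcategory, contains $S$,
and is closed under coproducts of $<\alpha$ objects.
\item
If $\Hom(\ct^\alpha,x)=0$ then $x=0$. Passing to cones: a morphism $g$ is
invertible as soon as $\Hom(k,g)$ is invertible for all $k\in\ct^\alpha$.
\item
Every morphism $k\la\coprod_{\lambda\in\Lambda}x_\lambda$ with $k\in\ct^\alpha$
factors as
\[
k\la\coprod_{\lambda\in\Lambda'}k_\lambda
\xrightarrow{\ \coprod f_\lambda\ }\coprod_{\lambda\in\Lambda'}x_\lambda
\hookrightarrow\coprod_{\lambda\in\Lambda}x_\lambda\ ,
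\]
for some $\Lambda'\subset\Lambda$ of cardinality $<\alpha$ and some
$f_\lambda:k_\lambda\la x_\lambda$ with $k_\lambda\in\ct^\alpha$.
\end{roenumerate}
\end{reminder}

For the rest of the article fix such $\ct$, $S$ and $\alpha$, and put
\[
\cu=\aisle,\qquad\qquad\cc=\cu\cap\ct^\alpha.
\]
Then $\cc$ is essentially small, contains $S$, and is closed under $\Sigma$,
extensions and coproducts of $<\alpha$ objects.

\begin{lemma}\label{Lfactor}
Every morphism from an object of $\ct^\alpha$ to an object of $\cu$ factors
through an object of $\cc$.
\end{lemma}

\begin{proof}
Let $\car$ consist of the $r\in\ct$ such that every $k\la r$ with
$k\in\ct^\alpha$ factors through an object of $\cc$. As $S\subset\cc\subset\car$,
it is enough to show that $\car$ is a cocomplete pre-aisle. Closure under direct
summands is clear. Closure under $\Sigma$ follows from
$\Sigma^{-1}\ct^\alpha=\ct^\alpha$ and $\Sigma\cc\subset\cc$. For coproducts use
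Reminder~\ref{Ralpha}(iii): if the $x_\lambda$ lie in $\car$ then each
$f_\lambda$ factors through some $c_\lambda\in\cc$, and
$\coprod_{\lambda\in\Lambda'}c_\lambda$ lies in $\cc$.

For extensions, take a triangle $r'\la r\la r''$ with $r',r''\in\car$, and a map
$f:k\la r$ with $k\in\ct^\alpha$. Factor the composite $k\la r\la r''$ through
some $c''\in\cc$, and form a triangle $k'\xrightarrow{g}k\la c''$. Then
$k'\in\ct^\alpha$. The map $fg$ becomes zero in $r''$, so it factors through
$r'$, and hence as $k'\xrightarrow{h}c'\xrightarrow{f'}r$ with $c'\in\cc$. Now
form a triangle
\[
k'\xrightarrow{\ \binom{g}{-h}\ }k\oplus c'\la c\ .
\]
The map $(f,f'):k\oplus c'\la r$ vanishes on $k'$, so $f$ factors through $c$.
The octahedral axiom, applied to the composite $k'\la k\oplus c'\la k$, gives a
triangle $c'\la c\la c''$. Hence $c\in\cc$.
\end{proof}

\begin{lemma}\label{Lphantom}
Let $u_0\la u_1\la\cdots$ be a sequence in $\cu$ whose maps all kill $\cc$. Then
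the endomorphism $\sigma$ of $\coprod u_n$ kills $\ct^\alpha$, and $1-\sigma$ is
invertible.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lfactor} each $u_n\la u_{n+1}$ kills $\ct^\alpha$; such maps are
the phantoms of the introduction. By Reminder~\ref{Ralpha}(iii), any
$k\la\coprod u_n$ with $k\in\ct^\alpha$ factors through a coproduct of maps
$k_n\la u_n$ with $k_n\in\ct^\alpha$, and $\sigma$ vanishes on each of these. So
$\sigma$ kills $\ct^\alpha$. This makes $\Hom(k,1-\sigma)$ the identity for all
$k\in\ct^\alpha$, and Reminder~\ref{Ralpha}(ii) applies.
\end{proof}

\begin{construction}\label{Ctower}
Choose a set $C$ of representatives for the isomorphism classes in $\cc$. A
\emph{tower on} an object $t\in\ct$ is a sequence $t=t_0\la t_1\la\cdots$
obtained inductively by forming triangles
\[
\coprod_{c\in C,\ c\to t_n}c\ \la\ t_n\ \la\ t_{n+1}\ .
\]
Each map $t_n\la t_{n+1}$ kills $\cc$. Its fiber is a coproduct of objects of
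$\cc$, and so lies in $\cu$. If $t\in\cu$ then, by induction, every $t_n$ lies
in $\cu$.
\end{construction}

\begin{theorem}\label{Tmain}
For every set $S$ of objects in a well generated triangulated category $\ct$,
the subcategory $\aisle$ is the aisle $\ct^{\leq0}$ of a $t$--structure on
$\ct$.
\end{theorem}

\begin{proof}
Let $t\in\ct$ and choose a tower $(t_n)$ on $t$. By Lemma~\ref{Lfiber} the
canonical map $a:t\la\Hocolim t_n$ has its fiber in $\cu=\aisle$. By
Proposition~\ref{Pcriterion} we need only show that $a$ kills $\cu$.

Let $f:u\la t$ be a morphism with $u\in\cu$, and choose a tower $(u_n)$ on $u$.
Then $f_0=f$ extends to a map of sequences
\[
\begin{CD}
u_0 @>>> u_1 @>>> u_2 @>>> \cdots\\
@VV{f_0}V @VV{f_1}V @VV{f_2}V\\
t_0 @>>> t_1 @>>> t_2 @>>> \cdots
\end{CD}
\]
Indeed, given $f_n$, the composite $u_n\la t_n\la t_{n+1}$ kills $\cc$. It
therefore vanishes on the fiber of $u_n\la u_{n+1}$, a coproduct of objects of
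$\cc$, and factors through $u_{n+1}$.

The map $F=\coprod f_n$ commutes with $\sigma$. With
$\pi:\coprod t_n\la\Hocolim t_n$ as in Reminder~\ref{Rbasic}(iii), this gives
\[
\pi F(1-\sigma)\ =\ \pi(1-\sigma)F\ =\ 0.
\]
But $1-\sigma$ is invertible on $\coprod u_n$, by Lemma~\ref{Lphantom}. Hence
$\pi F=0$, and restricting to the summand $u_0$ gives $af=0$.
\end{proof}

The theorem is now proved. With the $t$--structure in hand, we can go back and
see that the idempotent cut nothing away.

\begin{prop}\label{Pformula}
For any $t\in\ct$ and any tower $(t_n)$ on $t$, the canonical map
$t\la\Hocolim t_n$ is isomorphic to the truncation $t\la t^{\geq1}$ for the
$t$--structure of Theorem~\ref{Tmain}.
\end{prop}

\begin{proof}
Both the fiber and the cone of $t_n\la t_{n+1}$ lie in $\cu$, so $\Hom(-,z)$
inverts this map for all $z\in\ct^{\geq1}$. We may therefore identify the
sequence $(t_n^{\geq1})$ with the constant sequence on $t^{\geq1}$. The maps
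$t_n^{\leq0}\la t_{n+1}^{\leq0}$ kill $\cc$, because
$\Hom(c,t_n^{\leq0})=\Hom(c,t_n)$ for $c\in\cc$. Thus $\sigma$ is an endomorphism
of the triangle
\[
\coprod t_n^{\leq0}\la\coprod t_n\la\coprod t^{\geq1}
\la\Sigma\coprod t_n^{\leq0}
\]
and, by Lemma~\ref{Lphantom}, on the two outer terms it kills $\ct^\alpha$.

Let $k\in\ct^\alpha$. By the above $1-\sigma$ acts as the identity on the kernel
and on the cokernel of
\[
\rho:\Hom\Big(k,\coprod t_n\Big)\la\Hom\Big(k,\coprod t^{\geq1}\Big).
\]
Factoring $\rho$ through its image and using the snake lemma twice, we see that
$\rho$ induces isomorphisms on the kernels and on the cokernels of $1-\sigma$. On
the target of $\rho$ these are $0$ and $\Hom(k,t^{\geq1})$ respectively, by
Reminder~\ref{Rbasic}(iii). So for all $k\in\ct^\alpha$ we have an exact sequence
\[
0\to\Hom\Big(k,\coprod t_n\Big)\xrightarrow{1-\sigma}\Hom\Big(k,\coprod t_n\Big)
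\to\Hom(k,t^{\geq1})\to0.
\]
The map $\coprod t_n\la t^{\geq1}$ vanishes on $1-\sigma$, so it equals
$\theta\pi$ for some $\theta:\Hocolim t_n\la t^{\geq1}$. The exact sequences for
$k$ and $\Sigma^{-1}k$, compared with the triangle defining $\Hocolim t_n$, show
that $\Hom(k,\theta)$ is bijective. Hence $\theta$ is an isomorphism by
Reminder~\ref{Ralpha}(ii). By construction it takes the canonical map to the
truncation.
\end{proof}

\end{document}
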